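\documentclass[12pt,a4paper]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\dist}{dist}
\allowdisplaybreaks

\begin{document}
\title{Normalized solutions of nonlinear Schr\"odinger systems with any number of components and arbitrary coupling constants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the system
\[
\begin{cases}
-\Delta u_i+\lambda_iu_i=f_i(u_i)+h_i(u)u_i,\\
u_i\in H^1(\R^N),\ \int_{\R^N}u_i^2=a_i,\ \lambda_i\in\R,
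\end{cases}
\qquad i=1,\dots,m,
\]
for $N\ge2$ and any $m$. The $f_i$ are odd and behave at infinity like focusing, mass supercritical, Sobolev subcritical powers. The couplings $h_i$ may have any sign and strength, and the system need not be variational. We prove that there are infinitely many solutions for every choice of the masses $a_i>0$. In particular, this holds for the cubic Gross--Pitaevskii system in $\R^3$ with an arbitrary interaction matrix with positive diagonal.
\end{abstract}

\section{Introduction}

This paper is concerned with the nonlinear eigenvalue problem
\begin{equation}\label{problem}
\begin{cases}
-\Delta u_i+\lambda_iu_i=f_i(u_i)+h_i(u)u_i,\\
u_i\in H^1(\R^N),\ \int_{\R^N}u_i^2=a_i,\ \lambda_i\in\R,
\end{cases}
\qquad i=1,\dots,m,
\end{equation}
for $u=(u_1,\dots,u_m)$, where $N\ge2$ and the masses $a_i>0$ are given. The basic example is the Gross--Pitaevskii system
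\begin{equation}\label{model}
-\Delta u_i+\lambda_iu_i=\sum_{j=1}^m\beta_{ij}u_j^2u_i\quad\text{in }\R^3,\qquad \int_{\R^3}u_i^2=a_i .
\end{equation}

Solutions of \eqref{model} are the profiles of standing waves in a mixture of $m$ Bose--Einstein condensates. The coefficient $\beta_{ij}$ is positive if the species $i$ and $j$ attract each other, and negative if they repel each other. The number of particles of each species is conserved in time. The masses are therefore the physical data, and the frequencies $\lambda_i$ are among the unknowns.

For a single equation with mass supercritical growth, the energy is unbounded below on the $L^2$-sphere. Jeanjean \cite{Je} found a solution of mountain pass type, and Bartsch and de Valeriola \cite{BdV} proved that there are infinitely many solutions; see also \cite{JL}. For systems these arguments meet an obstacle which radial symmetry does not remove. Along a Palais--Smale sequence some components may lose all their mass at infinity, and then the limit only solves a smaller system.

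This obstacle has been overcome under restrictions on the couplings. Consider \eqref{model} with $m=2$, positive diagonal and $\beta_{12}=\beta_{21}=\beta$. A positive solution exists if $\beta>0$ is small or large in terms of the masses \cite{BJS}, and if $\beta<0$ \cite{BS17}. Bartsch, Zhong and Zou \cite{BZZ} obtained one for all masses when $\beta>0$ avoids a certain interval. They also showed that for some data there is no positive solution. More general powers are treated in \cite{JZZ}. Bartsch and Soave \cite{BS19} found infinitely many solutions if $a_1=a_2$ and $\beta\le-\beta_{11}=-\beta_{22}$, using the symmetry which exchanges the components. Systems with more components are studied in \cite{BJS,MS} under conditions on the matrix $(\beta_{ij})$, and in \cite{LSWZ} on bounded domains. As far as we know, for $m\ge3$ the existence of even one solution of \eqref{model} with general masses and general couplings has been open. Our aim is to show that there are always infinitely many, as soon as the diagonal is positive.

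We write $2^*=2N/(N-2)$ if $N\ge3$ and $2^*=\infty$ if $N=2$, and $e_1,\dots,e_m$ for the standard basis of $\R^m$. We assume that there are numbers $\mu_i>0$, $2+\frac4N<p_i<2^*$, $0<q\le\min_i\{1,p_i-2\}$ and $C>0$ such that the following holds for every $i$.
\begin{itemize}
\item[($H_1$)] $f_i\in C^1(\R)\cap C^2(\R\setminus\{0\})$ is odd, $f_i'(0)=0$,
\[
\lim_{s\to\infty}\frac{f_i'(s)}{s^{p_i-2}}=(p_i-1)\mu_i,\qquad |f_i''(s)|\le C\big(s^{q-1}+s^{p_i-3}\big)\quad\text{for }s>0 .
\]
\item[($H_2$)] $h_i:\R^m\to\R$ vanishes on the axis $\R e_i$ and satisfies
\[
|h_i(u)-h_i(v)|\le C(1+|u|+|v|)^C|u-v|^q .
\]
For $j\ne i$ the limits $\gamma_{ij}^\pm=\lim_{s\to\pm\infty}h_i(se_j)/|s|^{p_j-2}$ exist in $\R$.
\end{itemize}

For instance, $f_i$ may be a finite sum of odd superlinear powers with leading term $\mu_i|s|^{p_i-2}s$, the lower terms having any sign. One may take $h_i(u)=\sum_{j\ne i}\beta_{ij}|u_i|^{r_{ij}}|u_j|^{s_{ij}}$ with arbitrary real $\beta_{ij}$ and with $r_{ij}\ge0$, $s_{ij}>0$, provided $s_{ij}\le p_j-2$ whenever $r_{ij}=0$. Thus the coupling may even have Sobolev supercritical growth.

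\begin{theorem}\label{main}
Suppose that $(H_1)$ and $(H_2)$ hold. Then for all $a_1,\dots,a_m>0$ problem \eqref{problem} has a sequence of solutions $(\lambda^n,u^n)$ with $\lambda_i^n\to\infty$ and $\int_{\R^N}|\nabla u_i^n|^2\to\infty$ for every $i$. All components are sign-changing and nonradial. Moreover, for every $\nu$ in an open dense subset $\cN$ of $(0,\infty)^m$ the sequence can be chosen such that $\lambda_i^n/\lambda_j^n\to\nu_i/\nu_j$.
\end{theorem}

\begin{corollary}
Let $m\ge1$, and let $(\beta_{ij})$ be any real $m\times m$ matrix with $\beta_{ii}>0$ for all $i$. Then \eqref{model} has infinitely many solutions for all masses $a_1,\dots,a_m>0$.
\end{corollary}

By the nonexistence result of \cite{BZZ}, one cannot ask for positive solutions in this generality. The theorem makes no claim about radial solutions, and it does not cover coupling terms which are sublinear in $u_i$.

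The proof is a gluing construction. Each component consists of many copies of a scalar ground state, with both signs, placed on two concentric octagons joined by spokes. This balanced pattern is due to Musso, Pacard and Wei \cite{MPW}, who used it for one equation with fixed frequency; see also \cite{AMPW}. We make both octagons long, so that the pattern fits into an annulus, and we exploit that the \emph{spacing} and the \emph{number} of the bumps can be chosen independently. The spacings are used to put different components into disjoint annuli. This alone does not remove the coupling, because the bumps of $u_j$ act on $u_i$ as potential wells, and these may be resonant. Through the mass constraints, however, the numbers of bumps determine the frequencies, and we choose them so that all resonances are avoided. Non-resonance conditions are familiar from the construction of segregated solutions \cite{PW,PV}, where they restrict the coupling constants. Here they fall on the unknowns and leave the data free. The idea of reaching a prescribed mass with many bumps appears in \cite{AW} for periodic potentials, and reduction methods are applied to two-component problems with mass constraints in \cite{GLS,HLLW}.

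\section{Proof of Theorem \ref{main}}

We write $|\cdot|_2$ for the $L^2$-norm and $C_0$ for the space of continuous functions on $\R^N$ vanishing at infinity, with the supremum norm. Let $G$ be the fundamental solution of $-\Delta+1$. The function $(G+|\nabla G|)e^{a|y|}$ is integrable for $a<1$, and $\psi=G*(-\Delta\psi+\psi)$ whenever $|\psi|+|\Delta\psi|\le Ce^{|y|/2}$. Iterating this formula finitely many times gives the following fact.
\begin{itemize}
\item[($D$)] If $|\psi|\le Ce^{|y|/2}$ and $-\Delta\psi+\psi=P\psi+g$, where $P$ and $g$ are continuous and decay exponentially, then $\psi$ decays exponentially and lies in $H^2(\R^N)$.
\end{itemize}

We first rescale the problem. For $\lambda>0$ set
\[
\theta_i(\lambda)=\Big(\frac{\lambda}{\mu_i}\Big)^{1/(p_i-2)},\qquad
f_{i,\lambda}(s)=\frac{f_i(\theta_i(\lambda)s)}{\lambda\,\theta_i(\lambda)},\qquad f_{i,\infty}(s)=|s|^{p_i-2}s .
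\]
With
\begin{equation}\label{scaling}
u_i(x)=\theta_i(\lambda_i)\,w_i\big(\sqrt{\lambda_i}\,x\big),\qquad V_i(y)=\lambda_i^{-1}h_i\big(u(y/\sqrt{\lambda_i})\big),
\end{equation}
problem \eqref{problem} becomes
\begin{equation}\label{scaled}
-\Delta w_i+w_i=f_{i,\lambda_i}(w_i)+V_iw_i,\qquad \lambda_i^{\kappa_i}=A_i|w_i|_2^2 ,
\end{equation}
where $\kappa_i=\frac N2-\frac2{p_i-2}>0$ and $A_i=a_i^{-1}\mu_i^{-2/(p_i-2)}$. We number the equations so that $\kappa_1\le\dots\le\kappa_m$. The index $i$ is omitted when only one equation is involved.

By ($H_1$), $f_\lambda'(s)$ is continuous in $(\lambda,s)\in[\mu,\infty]\times\R$, and $|f_\lambda''(s)|\le C|s|^{q-1}$ for bounded $s\ne0$, uniformly in $\lambda$. Hence for bounded $s,s'$
\begin{equation}\label{holder}
|f_\lambda'(s+s')-f_\lambda'(s)|\le C|s'|^q,\qquad |s|\,|f_\lambda'(s+s')-f_\lambda'(s)|\le C|s|^q|s'| .
\end{equation}
The second inequality follows from the mean value theorem if $|s'|\le|s|/2$, and from the first one otherwise.

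Recall that $-\Delta U+U=U^{p-1}$ has a unique positive radial solution $U_\infty\in H^1(\R^N)$. It decays exponentially and is nondegenerate: the kernel of $-\Delta+1-(p-1)U_\infty^{p-2}$ in $H^2(\R^N)$ is spanned by $\partial_1U_\infty,\dots,\partial_NU_\infty$. See \cite{Kw} and \cite[Lemma 2.1]{CGNT}.

\begin{lemma}\label{ground}
For some $\lambda_0$ there is a continuous map $[\lambda_0,\infty]\to C_0$, $\lambda\mapsto U_\lambda$, ending at $U_\infty$, such that $U_\lambda$ is a radial solution of $-\Delta U+U=f_\lambda(U)$ and
\begin{equation}\label{decay}
C^{-1}\le(1+|y|)^{(N-1)/2}e^{|y|}U_\lambda(y)\le C,\qquad|\nabla U_\lambda|\le CU_\lambda .
\end{equation}
For $v\ne0$ we have
\begin{equation}\label{interaction}
\int_{\R^N}f_\lambda'(U_\lambda)\,U_\lambda(\cdot-v)\,\nabla U_\lambda=-\Phi_\lambda(v),\qquad \Phi_\lambda(v)=\Psi_\lambda(|v|)\frac v{|v|},
\end{equation}
where $\Psi_\lambda(r)$ is continuous in $(\lambda,r)$ and of class $C^1$ in $r$. Uniformly in $\lambda$, $C^{-1}\le\Psi_\lambda(r)/U_\lambda(r)\le C$ for large $r$, and $\Psi_\lambda'(r)/\Psi_\lambda(r)\to-1$ as $r\to\infty$.
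\end{lemma}

\begin{proof}
Consider the equation $U=G*f_\lambda(U)$ for radial $U\in C_0$. Its linearization at $(\infty,U_\infty)$ is a compact perturbation of the identity, and it is injective by ($D$) and the nondegeneracy. The implicit function theorem yields $U_\lambda$. If $\lambda_0$ is large, there is a fixed ball on which $U_\lambda\ge C^{-1}$ and outside of which $|f_\lambda(U_\lambda)|\le|U_\lambda|/2$. The maximum principle gives $0<U_\lambda\le Ce^{-|y|/2}$. Thus $r^{(N-1)/2}U_\lambda(r)$ is a decaying solution of an equation $\varphi''=(1+O(r^{-2}))\varphi$, with the $O$-term uniform in $\lambda$. Asymptotic integration and the equation give \eqref{decay} and $|D^2U_\lambda|\le CU_\lambda$, as well as $U_\lambda'/U_\lambda\to-1$ and $U_\lambda''/U_\lambda\to1$, uniformly in $\lambda$.

The function $K=f_\lambda(U_\lambda)*U_\lambda$ is radial. An integration by parts shows that the integral in \eqref{interaction} equals $\nabla K(v)$, so $\Psi_\lambda=-K'$. We have $|f_\lambda(U_\lambda(y))|\le Ce^{-(1+q)|y|}$ and $U_\lambda(v-y)\le C(1+|y|)^{(N-1)/2}e^{|y|}U_\lambda(v)$. By dominated convergence,
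\[
\frac{K^{(j)}(r)}{U_\lambda(r)}\to(-1)^j\int_{\R^N}f_\lambda(U_\lambda(y))e^{y_1}\,dy\qquad\text{as }r\to\infty,\quad j=1,2,
\]
uniformly in $\lambda$. The last integral is continuous in $\lambda$ and positive for $\lambda=\infty$. Increasing $\lambda_0$ once more completes the proof.
\end{proof}

We now fix the parameters of the construction. For $i\ne j$ let $\Sigma_{ij}$ be the set of all $\tau>0$ such that $-\tau$ is an eigenvalue of one of the two operators
\begin{equation}\label{wells}
-\Delta-\gamma_{ij}^\pm\,\mu_j^{-1}\,U_{j,\infty}^{p_j-2}\qquad\text{in }L^2(\R^N).
\end{equation}
Their essential spectrum is $[0,\infty)$, so $\Sigma_{ij}$ has no accumulation point in $(0,\infty)$. Therefore
\[
\cN=\{\nu\in(0,\infty)^m:\ \nu_i/\nu_j\notin\Sigma_{ij}\text{ for all }i\ne j\}
\]
is open and dense. Fix $\nu\in\cN$. For a large integer $t$ we set
\[
\Lambda=t^{4/\kappa_1},\qquad I_i=[(1-\eps_0)\nu_i\Lambda,(1+\eps_0)\nu_i\Lambda].
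\]
Here $\eps_0\in(0,1)$ is independent of $t$ and so small that $\lambda_i/\lambda_j$ stays in a fixed compact subset of $(0,\infty)\setminus\Sigma_{ij}$ for $\lambda_i\in I_i$, $\lambda_j\in I_j$, $i\ne j$. We also set
\begin{equation}\label{numbers}
n_i=\Big\lfloor\frac{(\nu_i\Lambda)^{\kappa_i}}{32A_i|U_{i,\infty}|_2^2}\Big\rfloor,\qquad \ell_i=B^it,\qquad R_i=n_i\ell_i .
\end{equation}
Since $\kappa_i\le\kappa_{i+1}$, we can choose the constant $B\ge1$ such that $R_{i+1}/\sqrt{\lambda_{i+1}}\ge3R_i/\sqrt{\lambda_i}$ for all $\lambda_i\in I_i$, $\lambda_{i+1}\in I_{i+1}$ and large $t$.

From now on $t$ is large, constants are independent of $t$, and all estimates are uniform in the remaining parameters. We write $a\lesssim b$ if $a\le Ct^Cb$, and $O^*(b)$ for a quantity whose modulus is $\lesssim b$. The symbol $o(1)$ refers to $t\to\infty$. Note that $\Lambda$, $n_i$, $\ell_i$, $R_i$ and $\theta_i(\lambda_i)$ are all $O^*(1)$, and that $n_i\ge C^{-1}t^4$.

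The function $w_i$ will live on the annulus $\Omega_i=\{2R_i\le|y|\le3R_i\}$, and we introduce the weight
\[
\omega_i(y)=\exp\big(-\tfrac12\dist(y,\Omega_i)\big).
\]
By the choice of $B$, the annuli $\Omega_i/\sqrt{\lambda_i}$ have mutual distances at least $C^{-1}t^5/\sqrt\Lambda$. Hence
\begin{equation}\label{separation}
\omega_i\big(\sqrt{\lambda_i}\,x\big)\,\omega_j\big(\sqrt{\lambda_j}\,x\big)\le e^{-t^4}\qquad\text{for all }x\in\R^N,\ i\ne j .
\end{equation}

Next we describe the positions of the bumps of one component. Let $\alpha=\pi/8$, and consider the vectors
\[
\ve=(1,0),\qquad\va=(\cos\alpha,\sin\alpha),\qquad\vb=(-\sin\alpha,\cos\alpha)
\]
in the plane $\R^2\times\{0\}\subset\R^N$. Let $\Gamma$ be the product of $O(N-2)$ and the dihedral group generated by the reflections of this plane in the lines $\R\ve$ and $\R\va$. We put
\begin{gather*}
\delta=\frac q{30},\qquad \ell^*=\Big(1+\frac\delta2\Big)\ell,\qquad L=-\log(2\sin\alpha)>0,\qquad k=t^2,\\
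n'=n+\Big\lceil k\Big(1+\frac L{\ell^*}\Big)\sin\alpha\Big\rceil,\qquad
\vartheta=\frac{n'-n}{k\sin\alpha}=1+\frac L{\ell^*}+O(t^{-2}).
\end{gather*}
A \emph{configuration} $X$ is the $\Gamma$-orbit of three chains of points in the plane,
\[
\xi_0,\dots,\xi_n,\qquad \xi_0',\dots,\xi'_{n'},\qquad \eta_0=\xi_0,\ \eta_1,\dots,\eta_{k-1},\ \eta_k=\xi_0',
\]
with $\eta_j\in\R\ve$ for all $j$ and $\xi_n,\xi'_{n'}\in\R\va$. We only use small perturbations of the configuration $X_r$ given by
\[
\xi_j=\frac{nr}{\sin\alpha}\,\ve+jr\vb,\qquad \xi_j'=\frac{n'r}{\sin\alpha}\,\ve+jr\vb,\qquad\eta_j=\xi_0+j\vartheta r\ve .
\]
The points of $X_r$ lie on two concentric regular octagons and on the eight spokes joining corresponding vertices. Each $z\in X$ carries a sign $\sigma_z$, which is $(-1)^j$ on the orbit of $\xi_j'$ and $+1$ elsewhere. Consecutive points of a chain, and their images under an element of $\Gamma$, are called neighbours, $z\sim z'$. Writing $\Phi=\Phi_\lambda$ and $\Psi=\Psi_\lambda$, we define the force on $z\in X$ by
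\[
F_z=\sum_{z'\sim z}\sigma_z\sigma_{z'}\,\Phi(z'-z).
\]

A family $(c_z)_{z\in X}$ of vectors in $\R^N$ is equivariant if $c_{Sz}=Sc_z$ for all $S\in\Gamma$. Then all $c_z$ lie in the plane, $c_{\eta_j}\in\R\ve$, and $c_{\xi_n},c_{\xi'_{n'}}\in\R\va$. Let $\Pi c\in\R^D$, $D=2n+2n'+k-2$, be the list of the quantities
\begin{gather*}
c_{\xi_j}\ \ (0<j<n),\qquad c_{\xi_n}\cdot\va,\qquad c_{\xi_j'}\ \ (0<j<n'),\qquad c_{\xi'_{n'}}\cdot\va,\\
c_{\eta_j}\cdot\ve\ \ (0<j<k),\qquad\sum_{j=0}^kc_{\eta_j}\cdot\ve .
\end{gather*}
An equivariant family vanishes if and only if $\Pi c=0$ and $c_{\eta_0}\cdot\ve=0$. The family $F$ is equivariant, and the next lemma says that $\Pi F$ can be prescribed.

\begin{lemma}\label{config}
Let $\lambda\in I$, $r\in[\ell,(1+\delta)\ell]$ and $\zeta\in\R^D$ with $\max_j|\zeta_j|\le e^{-\delta\ell}$. There is a configuration $X=X(\lambda,r,\zeta)$, whose points depend continuously on $(\lambda,r,\zeta)$, with the following properties.
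\begin{itemize}
\item[\rm(i)] $\Pi F=\Psi(r)\zeta$ and $F_{\eta_0}\cdot\ve=\Psi(r)\big(e^{-Lr/\ell^*}-e^{-L}+o(1)\big)$.
\item[\rm(ii)] $X$ has $(32+o(1))n$ points, and they satisfy $2.4R\le|z|\le2.8R$. Distinct points have distance at least $\ell-1$, and at least $1.1\,\ell$ unless they are neighbours.
\end{itemize}
\end{lemma}

\begin{proof}
In terms of $v_j=\xi_j-\xi_{j-1}$, $v_j'=\xi_j'-\xi_{j-1}'$ and $\rho_j=|\eta_j-\eta_{j-1}|$, the forces at the interior points of the chains are
\begin{gather*}
F_{\xi_j}=\Phi(v_{j+1})-\Phi(v_j),\qquad F_{\xi_j'}=\Phi(v_j')-\Phi(v'_{j+1}),\\
F_{\eta_j}\cdot\ve=\Psi(\rho_{j+1})-\Psi(\rho_j).
\end{gather*}
At the end points we have
\begin{align*}
F_{\xi_n}\cdot\va&=-2\Phi(v_n)\cdot\va,& F_{\xi'_{n'}}\cdot\va&=2\Phi(v'_{n'})\cdot\va,\\
F_{\eta_0}\cdot\ve&=\Psi(\rho_1)+2\Phi(v_1)\cdot\ve,& F_{\eta_k}\cdot\ve&=-\Psi(\rho_k)-2\Phi(v_1')\cdot\ve .
\end{align*}
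In particular $\sum_{j=0}^kF_{\eta_j}\cdot\ve=2(\Phi(v_1)-\Phi(v_1'))\cdot\ve$.

We solve $\Pi F=\Psi(r)\zeta$ under the normalization $\Phi(v_n)\cdot\vb=\Psi(r)$. The equations at $\xi_n,\dots,\xi_1$ determine all $\Phi(v_j)$. The equations at $\xi'_{n'},\dots,\xi_1'$ determine the $\Phi(v_j')$ up to a common multiple of $\vb$. Since $\vb\cdot\ve\ne0$, the equation for the sum fixes this multiple. All these vectors are of the form $\Psi(r)(\vb+O^*(e^{-\delta\ell}))$. Because $\Psi'/\Psi\to-1$, we can invert $\Phi$ and obtain
\[
v_j=r\vb+O^*(e^{-\delta\ell}),\qquad v_j'=r\vb+O^*(e^{-\delta\ell}).
\]
The conditions $\xi_n\cdot\vb=\xi'_{n'}\cdot\vb=0$ now determine $\xi_0,\xi_0'\in\R\ve$, and $|\xi_0'-\xi_0|=k\vartheta r+O^*(e^{-\delta\ell})$.

The equations at $\eta_1,\dots,\eta_{k-1}$ prescribe the differences $\Psi(\rho_j)-\Psi(\rho_1)$, which are $O^*(e^{-\delta\ell})\Psi(r)$. They determine all $\rho_j$ as increasing continuous functions of $\rho_1\in[\vartheta r-1,\vartheta r+1]$, with $\rho_j=\rho_1+O^*(e^{-\delta\ell})$. So there is a unique $\rho_1$ in this interval with $\sum_j\rho_j=|\xi_0'-\xi_0|$, and then $\rho_j=\vartheta r+O^*(e^{-\delta\ell})$ for all $j$. Every step is continuous in $(\lambda,r,\zeta)$. Moreover
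\[
\frac{F_{\eta_0}\cdot\ve}{\Psi(r)}=\frac{\Psi(\vartheta r)}{\Psi(r)}-2\sin\alpha+o(1)=e^{-Lr/\ell^*}-e^{-L}+o(1),
\]
which proves (i).

The points of $X$ differ from those of $X_r$ by $O^*(e^{-\delta\ell})$, so it suffices to look at $X_r$ for (ii). It has $16n+16n'+8(k-1)$ points, with $nr\cot\alpha\le|z|\le n'r/\sin\alpha$. Here $n'/n\to1$, $\cot\alpha>2.41$ and $(1+\delta)/\sin\alpha<2.71$. Neighbours have distance $r$ or $\vartheta r\ge r$. Edges and spokes which do not meet have distance at least $C^{-1}t^2r$. Those which meet form an angle of at least $3\pi/8$. Hence points which are not neighbours have distance at least $2r\sin(3\pi/16)>1.11\,r$.
\end{proof}

We shall find the solution as a fixed point in the set $\cK$ of all tuples $(\lambda_i,r_i,\zeta_i,\phi_i)_{i=1}^m$ such that $(\lambda_i,r_i,\zeta_i)$ is as in Lemma~\ref{config} and $\phi_i\in C_0$ is $\Gamma$-invariant with
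\[
|\phi_i|\le\eps_i\,\omega_i,\qquad \eps_i=e^{-(2+q)\ell_i/4}.
\]
This is a closed convex subset of $\prod_i(\R^{2+D_i}\times C_0)$. Given an element of $\cK$, we write, for each component, $X=X(\lambda,r,\zeta)$, $f=f_\lambda$, $U_z=U_\lambda(\cdot-z)$ and
\[
W=\sum_{z\in X}\sigma_zU_z,\qquad w=W+\phi .
\]
Then $u$ and the potentials $V=V_i$ are defined by \eqref{scaling}. With
\[
E=f(W)-\sum_{z\in X}\sigma_zf(U_z),\qquad P=V+\int_0^1f'(W+s\phi)\,ds,
\]
the differential equation in \eqref{scaled} is equivalent to
\begin{equation}\label{eqphi}
-\Delta\phi+\phi-P\phi=E+VW .
\end{equation}
All these functions are $\Gamma$-invariant. By Lemma~\ref{config}(ii),
\begin{equation}\label{outside}
\dist(y,X)\ge\dist(y,\Omega)+R/5\qquad\text{for }y\notin\Omega .
\end{equation}
Together with \eqref{decay} this gives $\sum_zU_z\le C\omega^2$ and $|w|\le C\omega$. Also, uniformly in $y$,
\begin{equation}\label{profile}
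w(y)=W(y)+o(1)=\sigma_zU_\infty(y-z)+o(1),
\end{equation}
where $z\in X$ is a point nearest to $y$.

Let $C_\omega$ be the Banach space of continuous functions with finite norm $\|g\|=\sup|g|/\omega$. Fix a smooth radial function $\chi\ge0$, $\chi\not\equiv0$, supported in the unit ball, and set $Z_z=\chi(\cdot-z)\nabla U_z$.

\begin{lemma}\label{linear}
For every element of $\cK$, every component and every $g\in C_\omega$ there are unique $\psi\in C_\omega$ and $c_z\in\R^N$, $z\in X$, with
\begin{equation}\label{projected}
-\Delta\psi+\psi-P\psi=g+\sum_{z\in X}c_z\cdot Z_z,\qquad\int_{\R^N}\psi Z_z=0\quad\text{for all }z\in X .
\end{equation}
They satisfy $\|\psi\|+\|\nabla\psi\|+\max_z|c_z|\le C\|g\|$.
\end{lemma}

For the proof we need to know what $P$ looks like locally. This is where the choice of $\nu$ enters.

\begin{lemma}\label{potential}
\begin{itemize}
\item[\rm(i)] $V_i,P_i\in C_0$, $|P_i|\le C$ and $|V_i|\,\omega_i\le e^{-t^2}$.
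\item[\rm(ii)] Let $t\to\infty$ along a sequence, with arbitrary elements of $\cK$ and points $y_t\in\R^N$. Along a subsequence, $P_i(y_t+\cdot)$ converges locally uniformly to an exponentially decaying function $P_\infty$. If $\dist(y_t,X_i)$ is bounded, then $P_\infty$ is a translate of $(p_i-1)U_{i,\infty}^{p_i-2}$. If $\dist(y_t,X_i)\to\infty$, then $-\Delta+1-P_\infty$ is injective on $H^2(\R^N)$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $|u_j(x)|\lesssim\omega_j(\sqrt{\lambda_j}\,x)$. Since $h_i(u_ie_i)=0$, assumption ($H_2$) gives
\[
|h_i(u(x))|\lesssim\sum_{j\ne i}\omega_j\big(\sqrt{\lambda_j}\,x\big)^q .
\]
Hence $V_i,P_i\in C_0$, and $|V_i|\omega_i\lesssim e^{-qt^4}$ by \eqref{separation}.

Again by \eqref{separation}, for each $x$ there is an index $j$ such that $u_l(x)=O^*(e^{-t^4/2})$ for all $l\ne j$. Then $h_i(u(x))=h_i(u_j(x)e_j)+o(1)$. If $j\ne i$, then $h_i(se_j)=\gamma_{ij}^{\operatorname{sgn}s}|s|^{p_j-2}+o(\Lambda)$ uniformly for $|s|\le C\theta_j(\lambda_j)$. With $\tau_j=\lambda_j/\lambda_i$ and $\tilde w_j(y)=w_j(\sqrt{\tau_j}\,y)$ we conclude that, uniformly on $\R^N$,
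\[
P_i=(p_i-1)|w_i|^{p_i-2}+\sum_{j\ne i}\tau_j\,\gamma_{ij}^{\operatorname{sgn}\tilde w_j}\mu_j^{-1}|\tilde w_j|^{p_j-2}+o(1).
\]
In particular $|P_i|\le C$.

For (ii) we pass to a subsequence along which each $\tau_j$ converges, and each distance $\dist(\sqrt{\tau_j}\,y_t,X_j)$, $j=1,\dots,m$, is bounded or tends to infinity. At most one of these distances is bounded, because the annuli are far apart. Now we use \eqref{profile}. If none is bounded, then $P_\infty=0$. If the one with $j=i$ is bounded, we obtain a translate of $(p_i-1)U_{i,\infty}^{p_i-2}$. If one with $j\ne i$ is bounded, we obtain a translate of
\[
\tau\,\gamma_{ij}^\pm\mu_j^{-1}U_{j,\infty}^{p_j-2}(\sqrt\tau\,\cdot),\qquad\tau=\lim\tau_j .
\]
In this case a nontrivial kernel of $-\Delta+1-P_\infty$ would, after a dilation, make $-1/\tau$ an eigenvalue of \eqref{wells}. But $1/\tau=\lim\lambda_i/\lambda_j\notin\Sigma_{ij}$.
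\end{proof}

\begin{proof}[Proof of Lemma~\ref{linear}]
We first show that $\|\psi\|+\max|c_z|\le C\|g\|$ for all solutions of \eqref{projected}. Otherwise there are solutions with $t\to\infty$, $\|\psi\|+\max|c_z|=1$ and $\|g\|\to0$. For any points $y_t$, the functions $\psi(y_t+\cdot)/\omega(y_t)$ are bounded by $e^{|y|/2}$. By elliptic estimates they converge locally uniformly along a subsequence, to a limit $\psi_\infty$. We claim that $\psi_\infty=0$.

If $\dist(y_t,X)\to\infty$, then $-\Delta\psi_\infty+\psi_\infty=P_\infty\psi_\infty$, and the claim follows from ($D$) and Lemma~\ref{potential}. Otherwise we may assume that $y_t$ stays at bounded distance from a point $z_t\in X$, so that $\omega(y_t)=1$, and that $c_{z_t}\to c$. After a translation,
\[
-\Delta\psi_\infty+\psi_\infty-(p-1)U_\infty^{p-2}\psi_\infty=\chi\,c\cdot\nabla U_\infty,\qquad\int_{\R^N}\psi_\infty\,\chi\nabla U_\infty=0 .
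\]
By ($D$) we can test with $c\cdot\nabla U_\infty$, which gives $c=0$. Then $\psi_\infty=0$ by nondegeneracy and the orthogonality condition.

Taking for $y_t$ a point of $X$ where $|c_z|$ is maximal, we get $\max|c_z|\to0$. Taking $y_t$ with $|\psi(y_t)|\ge\frac12\|\psi\|\omega(y_t)$, we get $\|\psi\|\to0$. This is a contradiction.

Convolution with $G$ or $\nabla G$ is bounded on $C_\omega$, uniformly in $t$. This gives the estimate for $\nabla\psi$. Finally, \eqref{projected} can be written as
\[
(\psi,c)-\Big(G*\big(P\psi+\textstyle\sum_zc_z\cdot Z_z\big),\ \big(c_z-\int\psi Z_z\big)_z\Big)=(G*g,0).
\]
Since $P\in C_0$, the left-hand side is a compact perturbation of the identity on $C_\omega\times(\R^N)^X$. It is injective by the estimate, hence bijective.
\end{proof}

From now on $(\psi,c)$ denotes the solution of \eqref{projected} with $g=E+VW$. By uniqueness, $\psi$ is $\Gamma$-invariant and $c$ is equivariant. We define the equivariant family
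\[
\widehat F_z=\chi_\lambda\,\sigma_z\,c_z,\qquad\text{where }\chi_\lambda=\int_{\R^N}\chi\,(\partial_1U_\lambda)^2>0 .
\]

\begin{lemma}\label{forces}
We have $\|\psi\|\le\eps$ and $|\widehat F_z-F_z|\lesssim e^{-2\delta\ell}\,\Psi(r)$ for all $z\in X$.
\end{lemma}

\begin{proof}
For $y\in\R^N$ let $z_*$ be a nearest point of $X$, and put $d=|y-z_*|$ and $d'=\dist(y,X\setminus\{z_*\})$. Then $d\le d'$ and $d+d'\ge\ell-1$. Let $S_z=W-\sigma_zU_z$. Since $|S_{z_*}|\lesssim e^{-d'}$, the first inequality in \eqref{holder} gives, at the point $y$,
\begin{equation}\label{error}
E=f'(U_{z_*})S_{z_*}+O^*\big(e^{-(1+q)d'}\big),\qquad\text{hence}\quad|E|\lesssim e^{-qd-d'} .
\end{equation}
In $\Omega$ we use $qd+d'\ge\frac{1+q}2(d+d')$, and outside $\Omega$ we use \eqref{outside}. This shows that $\|E\|\lesssim e^{-(1+q)\ell/2}$. Moreover $\|VW\|\le Ce^{-t^2}$ by Lemma~\ref{potential}. Now Lemma~\ref{linear} yields $\|\psi\|+\max|c_z|\le\eps$.

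Fix $z\in X$. We multiply \eqref{projected} by $\nabla U_z$ and use $(-\Delta+1)\nabla U_z=f'(U_z)\nabla U_z$. The result is
\begin{equation}\label{projection}
\chi_\lambda c_z=-\int_{\R^N}f'(U_z)S_z\nabla U_z+\int_{\R^N}(Q_1+Q_2+Q_3+Q_4)\nabla U_z,
\end{equation}
where
\begin{align*}
Q_1&=f'(U_z)S_z-E,& Q_2&=\psi\int_0^1\big(f'(U_z)-f'(W+s\phi)\big)\,ds,\\
Q_3&=-V(W+\psi),& Q_4&=-\sum_{z'\ne z}c_{z'}\cdot Z_{z'} .
\end{align*}
We claim that $|Q_l|\,U_z\lesssim\eps^2=e^{-(1+q/2)\ell}$ everywhere, for $l=1,\dots,4$.

If $z=z_*$, then $|Q_1|U_z\lesssim e^{-d-(1+q)d'}$ by \eqref{error}. If $z\ne z_*$, then $U_z\le Ce^{-d'}$ and $|S_z|\lesssim e^{-d}$, so
\[
|Q_1|U_z\lesssim e^{-d-(1+q)d'}+e^{-qd-2d'} .
\]
Both $d+(1+q)d'$ and $qd+2d'$ are at least $(1+\frac q2)(d+d')$. This settles $Q_1$.

For $Q_2$ we write $W+s\phi=\sigma_z(U_z+b)$ with $|b|\le|S_z|+\eps$. As $f'$ is even, \eqref{holder} gives
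\[
U_z\,|f'(U_z)-f'(W+s\phi)|\le C\min\big\{(U_z|b|)^{(1+q)/2},\,|b|\big\}.
\]
Either $|b|\le2\eps$, or $|b|\le2|S_z|$ and then $U_z|b|\lesssim e^{-\ell}$. In both cases the right-hand side is $\lesssim\eps$, so $|Q_2|U_z\lesssim\eps^2$. Finally $|Q_3|U_z\le Ce^{-t^2}$ and $|Q_4|U_z\le C\eps e^{-\ell}$. The claim is proved.

We use the claim for $|y-z|\le2\ell$, and the bound $|Q_l|U_z\lesssim e^{-|y-z|}$ elsewhere. It follows that the second integral in \eqref{projection} is $O^*(\eps^2)$. By \eqref{interaction} and Lemma~\ref{config}(ii),
\[
\widehat F_z=\sum_{z'\ne z}\sigma_z\sigma_{z'}\Phi(z'-z)+O^*(\eps^2)=F_z+O^*\big(e^{-1.1\ell}+\eps^2\big).
\]
Since $3\delta\le\min\{\frac1{10},\frac q2\}$, the error is $O^*(e^{-(1+3\delta)\ell})$. On the other hand $e^{-(1+\delta)\ell}\lesssim\Psi(r)$ by Lemma~\ref{ground}.
\end{proof}

We now define a map $T$ on $\cK$. In each component it sends $(\lambda,r,\zeta,\phi)$ to
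\[
\Big(\big(A|w|_2^2\big)^{1/\kappa},\quad \pi\Big(r+\frac{\widehat F_{\eta_0}\cdot\ve}{\Psi(r)}\Big),\quad\zeta-\frac{\Pi\widehat F}{\Psi(r)},\quad\psi\Big),
\]
where $\pi$ is the nearest point projection of $\R$ onto $[\ell,(1+\delta)\ell]$.

\begin{lemma}\label{fixed}
For every large $t$ the map $T$ has a fixed point in $\cK$. At a fixed point, $(\lambda_i,w_i)_{i=1}^m$ solves \eqref{scaled}, and $\lambda_i=(1+o(1))\nu_i\Lambda$.
\end{lemma}

\begin{proof}
We have $\int U_zU_{z'}\lesssim e^{-\ell/2}$ for $z\ne z'$, and $|\phi|_2\lesssim\eps$. By Lemma~\ref{config}(ii) and \eqref{numbers},
\begin{equation}\label{mass}
|w|_2^2=(32+o(1))\,n\,|U_\infty|_2^2,\qquad\text{so}\quad\big(A|w|_2^2\big)^{1/\kappa}=(1+o(1))\nu\Lambda\in I .
\end{equation}
By Lemmas \ref{config} and \ref{forces}, the third entry of $T$ equals $\Pi(F-\widehat F)/\Psi(r)=O^*(e^{-2\delta\ell})$, and $|\psi|\le\eps\omega$. Thus $T(\cK)\subset\cK$.

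Now fix $t$. The bound $|\psi|+|\nabla\psi|\le C\omega$ shows that $T(\cK)$ is relatively compact. If a sequence converges in $\cK$, then the points of $X$ converge, $P$, $E+VW$ and $Z_z$ converge locally uniformly, and $|w|_2$ converges. Every accumulation point of the corresponding pairs $(\psi,c)$ solves the limiting problem \eqref{projected}, whose solution is unique. Hence $T$ is continuous, and Schauder's theorem gives a fixed point.

At a fixed point we have $\psi=\phi$, $\Pi\widehat F=0$ and $\lambda^\kappa=A|w|_2^2$ in each component. By Lemmas \ref{config} and \ref{forces},
\[
\frac{\widehat F_{\eta_0}\cdot\ve}{\Psi(r)}=e^{-Lr/\ell^*}-e^{-L}+o(1).
\]
This is positive for $r=\ell$ and negative for $r=(1+\delta)\ell$. So $r$ cannot be an end point of its interval, and therefore $\widehat F_{\eta_0}\cdot\ve=0$. It follows that all $c_z$ vanish, and \eqref{projected} reduces to \eqref{eqphi}. The asymptotics of $\lambda_i$ is \eqref{mass}.
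\end{proof}

For each large $t$, Lemma~\ref{fixed} and \eqref{scaling} give a solution of \eqref{problem}. Its components belong to $H^1(\R^N)$ because $|w_i|+|\nabla w_i|\le C\omega_i$. As $t\to\infty$ we have $\lambda_i\to\infty$ and $\lambda_i/\lambda_j\to\nu_i/\nu_j$. By \eqref{profile}, $w_i$ changes sign. It is not radial about any point, since the set $\{|w_i|>U_{i,\infty}(0)/2\}$ has connected components of bounded diameter which lie far apart. Finally, \eqref{profile} and Poincar\'e's inequality on the unit balls around the points of $X_i$ give $|\nabla w_i|_2^2\ge C^{-1}n_i$. Hence, by \eqref{mass},
\[
|\nabla u_i|_2^2=\lambda_ia_i\,\frac{|\nabla w_i|_2^2}{|w_i|_2^2}\ge C^{-1}\lambda_i\to\infty .
\]
This completes the proof of Theorem~\ref{main}.

\begin{thebibliography}{99}
\bibitem{AW} N. Ackermann, T. Weth, Unstable normalized standing waves for the space periodic NLS, \emph{Anal. PDE} 12 (2019), 1177--1213.
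\bibitem{AMPW} W. Ao, M. Musso, F. Pacard, J. Wei, Solutions without any symmetry for semilinear elliptic problems, \emph{J. Funct. Anal.} 270 (2016), 884--956.
\bibitem{BJS} T. Bartsch, L. Jeanjean, N. Soave, Normalized solutions for a system of coupled cubic Schr\"odinger equations on $\R^3$, \emph{J. Math. Pures Appl.} 106 (2016), 583--614.
\bibitem{BS17} T. Bartsch, N. Soave, A natural constraint approach to normalized solutions of nonlinear Schr\"odinger equations and systems, \emph{J. Funct. Anal.} 272 (2017), 4998--5037; correction, ibid. 275 (2018), 516--521.
\bibitem{BS19} T. Bartsch, N. Soave, Multiple normalized solutions for a competing system of Schr\"odinger equations, \emph{Calc. Var. Partial Differential Equations} 58 (2019), no. 22.
\bibitem{BdV} T. Bartsch, S. de Valeriola, Normalized solutions of nonlinear Schr\"odinger equations, \emph{Arch. Math.} 100 (2013), 75--83.
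\bibitem{BZZ} T. Bartsch, X. Zhong, W. Zou, Normalized solutions for a coupled Schr\"odinger system, \emph{Math. Ann.} 380 (2021), 1713--1740.
\bibitem{CGNT} S.-M. Chang, S. Gustafson, K. Nakanishi, T.-P. Tsai, Spectra of linearized operators for NLS solitary waves, \emph{SIAM J. Math. Anal.} 39 (2007), 1070--1111.
\bibitem{GLS} Q. Guo, W. Li, S. Song, Segregated normalized solutions for a nonlinear Schr\"odinger system with two mass constraints, arXiv:2611.21061.
\bibitem{HLLW} W. Hu, B. Li, W. Long, C. Wang, Existence and uniqueness of normalized multi-peak solutions for coupled nonlinear Schr\"odinger systems, arXiv:2604.27455.
\bibitem{Je} L. Jeanjean, Existence of solutions with prescribed norm for semilinear elliptic equations, \emph{Nonlinear Anal.} 28 (1997), 1633--1659.
\bibitem{JL} L. Jeanjean, S.-S. Lu, A mass supercritical problem revisited, \emph{Calc. Var. Partial Differential Equations} 59 (2020), no. 174.
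\bibitem{JZZ} L. Jeanjean, J. Zhang, X. Zhong, Normalized ground states for a coupled Schr\"odinger system: mass super-critical case, arXiv:2311.10994.
\bibitem{Kw} M. K. Kwong, Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\R^n$, \emph{Arch. Rational Mech. Anal.} 105 (1989), 243--266.
\bibitem{LSWZ} T. Liu, L. Song, Q. Wu, W. Zou, Multiple sign-changing and semi-nodal normalized solutions for a Gross--Pitaevskii type system on bounded domains: the $L^2$-supercritical case, arXiv:2506.22152.
\bibitem{MS} J. Mederski, A. Szulkin, Multiple normalized solutions to a system of nonlinear Schr\"odinger equations, preprint, 2024.
\bibitem{MPW} M. Musso, F. Pacard, J. Wei, Finite-energy sign-changing solutions with dihedral symmetry for the stationary nonlinear Schr\"odinger equation, \emph{J. Eur. Math. Soc.} 14 (2012), 1923--1953.
\bibitem{PW} S. Peng, Z.-Q. Wang, Segregated and synchronized vector solutions for nonlinear Schr\"odinger systems, \emph{Arch. Ration. Mech. Anal.} 208 (2013), 305--339.
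\bibitem{PV} A. Pistoia, G. Vaira, Segregated solutions for nonlinear Schr\"odinger systems with weak interspecies forces, \emph{Comm. Partial Differential Equations} 47 (2022), 2146--2179.
\end{thebibliography}

\end{document}
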